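\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{props}[section]
\newcommand{\thm}[1]{\par\bigskip\stepcounter{props}\noindent
  \textbf{\thesection.\theprops.\ #1:}\ }
\newcommand{\pf}[1]{\par\medskip\textbf{#1.}\ }
\newcommand{\QED}{\hfill Q.E.D.\par}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\begin{center}
{\large\bf ASPLUND SPACES WITHOUT STRONGLY\\
SUBDIFFERENTIABLE NORMS AND THE\\
THREE-SPACE PROBLEM FOR KADEC NORMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf ABSTRACT:} {\em Three families of countable sets are built on one
tree. The James norm of the first gives, in Z.F.C., a W.C.G. space not
containing $\ell^1$ whose dual is an Asplund space with no equivalent
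strongly subdifferentiable norm. This answers a question of Godefroy.
The second shows that the existence of an equivalent Kadec norm is not
a three-space property. The third gives an Asplund space with a weakly
midpoint locally uniformly rotund norm and no equivalent midpoint
locally uniformly rotund norm.}
\end{quote}

\bigskip
{\bf INTRODUCTION}
This paper answers two questions on the renorming of nonseparable
Banach spaces. All spaces are real, and no axiom beyond Z.F.C. is used.

The first question concerns smoothness. A norm is {\bf strongly
subdifferentiable} (S.S.D.) if, for every $x$ of norm one, the limit
\[ \lim_{\tau\to0^+}\frac{\|x+\tau h\|-\|x\|}{\tau} \]
is uniform for $\|h\|\le1$. Godefroy proved that a space with such a
norm is an Asplund space, that is, its separable subspaces have
separable duals (see [G-M-Z]). Does every Asplund space have an
equivalent S.S.D. norm? Haydon's Asplund spaces without G\^ateaux smooth
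norms (see [H2]) do not by themselves decide this, since an S.S.D. norm
may have corners, as the usual norm of $c_0$ does. Under the continuum
hypothesis the answer is negative. Indeed, every equivalent norm on
Kunen's nonseparable space $C(K)$ has a $w^*$-separable dual ball [J-M],
whereas the dual of an S.S.D. space has no proper closed $1$-norming
subspace [G-M-Z]. Godefroy asked for an example in Z.F.C. (see
[Gu-M-Z]). We give one, which is moreover a dual space.

The second question concerns {\bf Kadec} norms, those for which the weak
and norm topologies agree on the unit sphere. If a subspace $Y$ and the
quotient $X/Y$ have equivalent Kadec norms, does $X$ have one? The
corresponding statement is true for locally uniformly rotund (L.U.R.)
norms [G-T-W-Z], which are Kadec. It is also true for the weaker
property of having a countable cover by sets of small local diameter
[R]. Burke, Kubi\'s and Todor\v{c}evi\'c [B-K-T] obtained a Kadec norm on
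$X$ when $Y$ has a Kadec norm and $X/Y$ an L.U.R. norm, and they record
the general problem as open. We show that the answer is negative, even
for $Y=c_0(P)$.

Our first space uses a device in Argyros' paper [A], the James
norm of a countably intersected family of sets, which places the family
in the dual ball while keeping $\ell^1$ out of the space. The construction of the other two resembles
the mechanism of Reznichenko's family, presented there: a single new
point extends many disjoint segments at once, while two segments have
very few such points in common. In the first section we define a similar
operation, called {\bf gluing}, and list our three families. The
underlying tree is a variant of the tree of injections, and its use for
minimizing a norm over cones is due to Haydon ([H1], [H2]).

In the second section we take the James space $J\cS$ of the first family
and prove that $J\cS^*$ is an Asplund space with no S.S.D. norm. Duals
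of this kind were studied by Avil\'es [Av], who showed that they may fail
to have Kadec norms. The proof also shows that every space with an
S.S.D. norm is $\sigma$-fragmentable.

The third section treats the two glued families. One solves the
three-space problem. The other concerns midpoint locally uniformly
rotund (M.L.U.R.) norms. A weakly L.U.R. space always has an equivalent
L.U.R. norm [M-O-T-V1], and we show that the midpoint analogue fails. We
know of no earlier example: for spaces of continuous functions on trees,
strict convexity already gives an M.L.U.R. renorming [H2], while
$\ell^\infty$ has no weakly M.L.U.R. norm at all [H-M-S].

\section{Families of segments and their gluings}

We introduce here the tree used throughout and the families built on it.

For a node $y$ of a tree $\Upsilon$ we write $(0,y]=\{x:x\le y\}$. A
{\bf segment} is a chain containing every node that lies between two of
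its nodes. It is {\bf initial} if it is closed downwards, and a
{\bf branch} is a maximal chain. The tree is {\bf Hausdorff} if nodes of
limit height are determined by their predecessors. In that case
$(0,y]\cap(0,y']$ is either empty or of the form $(0,y\wedge y']$, and
$C_0(\Upsilon)$ denotes the closed linear span of the functions
$\chi_{(0,y]}$ in $\ell^\infty(\Upsilon)$. It is the space of continuous
functions vanishing at infinity on a scattered locally compact space, so
it is Asplund (see [H2]). We write $e_a$ for $\chi_{\{a\}}$.

\thm{Definition}
Let $\NN=\{1,2,\dots\}$, $I_n=\{0,1\}^n$ and $I=\bigcup_{n\in\NN}I_n$.
Let $|\sigma|$ be the length of a word $\sigma$. We denote by $T$ the
set of all functions $t:\alpha\to I$, where $\alpha$ is a countable
ordinal, such that $\beta\mapsto|t(\beta)|$ is one-to-one and
\[ R(t)=\{|t(\beta)|:\beta<\alpha\} \]
has infinite complement in $\NN$. We order $T$ by extension. For
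$t\in T$ and a finite set $F\subset\NN\setminus R(t)$ we put
\[ [t,F]=\{s\in T:s\ge t,\ R(s)\cap F=\emptyset\}. \]

\thm{Remarks}
(i) $T$ is a Hausdorff tree with root $\emptyset$. The immediate
successors of $t$ are the sequences $t\sigma$ obtained by appending one
term $\sigma\in I$ with $|\sigma|\notin R(t)$. Chains are countable,
because they are well ordered and $R$ increases strictly along them.

(ii) Suppose that $t_1\le t_2\le\cdots$, that
$F_1\subsetneq F_2\subsetneq\cdots$ are finite, and that
$R(t_k)\cap F_k=\emptyset$ for all $k$. Put $t=\bigcup_kt_k$. Then
$R(t)$ misses the infinite set $\bigcup_kF_k$. Hence $t\in T$, and
$t\in[t_k,F_k]$ for every $k$.

\medskip
The following lemma is Haydon's minimization argument, arranged so that
it controls all the successors $t\sigma$, $\sigma\in I_n$, together.

\thm{Lemma}
{\em Let $(u_t)_{t\in T}$ be a bounded family in a Banach space and let
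$K_t=\conv\{u_s:s\ge t\}$. There are $t\in T$, integers
$n_1<n_2<\cdots$ outside $R(t)$, and vectors $x_\sigma\in K_{t\sigma}$
for $\sigma\in\bigcup_kI_{n_k}$, such that}
\[ \|x_\sigma\|\le\|z\|+2/k\qquad
 (\sigma\in I_{n_k},\ z\in\overline{K_t}). \]

\pf{Proof}
The function $\mu(s)=\inf\{\|x\|:x\in K_s\}$ is bounded and
nondecreasing on $T$. Start with $t_1=\emptyset$ and $F_1=\emptyset$.
Given $t_k$ and $F_k$, choose $t_{k+1}\in[t_k,F_k]$ with
\[ \mu(t_{k+1})>\sup\{\mu(s):s\in[t_k,F_k]\}-1/k. \]
Then choose $n_k\notin R(t_{k+1})$ larger than all members of $F_k$, and
put $F_{k+1}=F_k\cup\{n_k\}$.

By Remark 1.2(ii), $t=\bigcup_kt_k$ belongs to $T$ and no $n_k$ lies in
$R(t)$. If $\sigma\in I_{n_k}$, then $t\sigma\in[t_k,F_k]$, since
$n_k\notin F_k$. Therefore
\[ \mu(t\sigma)<\mu(t_{k+1})+1/k\le\mu(t)+1/k. \]
Choose $x_\sigma\in K_{t\sigma}$ with $\|x_\sigma\|\le\mu(t)+2/k$. As
$\mu(t)\le\|z\|$ for $z\in\overline{K_t}$, the lemma follows.\QED

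\thm{Definition}
Let $\Upsilon$ be a Hausdorff tree and $P$ a set disjoint from it. A
{\bf gluing} is a map $\pi$ from a subset $\Upsilon_0$ of $\Upsilon$
into $P$ such that, for all $y,y'\in\Upsilon$, only finitely many points
of $P$ have more than one preimage in $(0,y]\cup(0,y']$. The
{\bf glued family} consists of the sets
\[ V_y=(0,y]\cup\pi\big((0,y]\cap\Upsilon_0\big),\qquad y\in\Upsilon. \]
We denote by $X_\pi$ the closed linear span of $c_0(P)$ and the
functions $\chi_{V_y}$ in $\ell^\infty(\Upsilon\cup P)$.

\thm{Lemma}
{\em The restriction map $q:X_\pi\to C_0(\Upsilon)$ satisfies
\[ \|qf\|_\infty=\dist(f,c_0(P))\qquad(f\in X_\pi). \]
Hence $X_\pi/c_0(P)$ is isometric to $C_0(\Upsilon)$. The space $X_\pi$
is Asplund, and it is isometric to $C_0(L)$ for a scattered locally
compact space $L$.}

\pf{Proof}
Let $f=g+\sum_{i=1}^ma_i\chi_{V_{y_i}}$, with $g$ finitely supported in
$P$. All but finitely many $p\in P$ satisfy $g(p)=0$ and have at most
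one preimage in $\bigcup_i(0,y_i]$. For such a point, $f(p)=0$ if there
is no preimage, and $f(p)=f(y)$ if $y$ is the preimage. Thus
$\dist(f,c_0(P))\le\|qf\|_\infty$, and the opposite inequality is clear.
The equality extends to $X_\pi$ by density. The induced isometry from
$X_\pi/c_0(P)$ into $C_0(\Upsilon)$ has dense range, so it is onto.

Being Asplund is a three-space property [N-P], so $X_\pi$ is Asplund.
The set $V_y\cap V_{y'}$ differs from $V_{y\wedge y'}$ (or from
$\emptyset$, if there is no meet) by a finite subset of $P$. Hence
$X_\pi$ is a closed subalgebra of $\ell^\infty(\Upsilon\cup P)$, and so
it is isometric to some $C_0(L)$. Since this space is Asplund, $L$ is
scattered [N-P].\QED

\[ \textbf{The three families} \]

{\bf A.\ \ The segments of the successor tree}

\smallskip
Let $\Gamma$ be the set of nodes of $T$ of the form $t\sigma$, with the
inherited order, and let $\cS$ be the family of all segments of
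$\Gamma$. The branches of $\Gamma$ are countable, so $\cS$ is one of the
countably intersected families of [A, Section 1]. Note that $\Gamma$ is
the union of the antichains
$\Gamma_n=\{t\sigma\in T:|\sigma|=n\}$, $n\in\NN$.

\medskip
{\bf B.\ \ A gluing of a finitely branching tree}

\smallskip
Let $\Upsilon_1=T\times(I\cup\{\emptyset\})$. We declare
$(t,\rho)\le(t',\rho')$ in the following two cases:
\begin{itemize}
\item $t=t'$ and the word $\rho'$ extends $\rho$;
\item $t\sigma\le t'$ for some word $\sigma\in I$ that extends $\rho$.
\end{itemize}
Here every word extends itself. In other words, each $t\in T$ is
replaced by a dyadic tree, and $(t\sigma,\emptyset)$ is placed directly
above $(t,\sigma)$.

The immediate successors of $(t,\rho)$ are $(t,\rho0)$, $(t,\rho1)$ and,
when $t\rho$ is a node of $T$, $(t\rho,\emptyset)$. The nodes of limit
height are the $(t,\emptyset)$ with $t$ of limit length. So $\Upsilon_1$
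is a Hausdorff tree in which every node has at most three immediate
successors.

Take a set of new points $P_1=\{p_{t,n}:t\in T,\ n\in\NN\}$ and put
\[ \pi_1(t\sigma,\emptyset)=p_{t,|\sigma|}. \]
Thus one point $p_{t,n}$ is attached to $2^n$ incomparable nodes. Suppose
$p_{t,n}$ has two preimages in $(0,(s,\rho)]\cup(0,(s',\rho')]$. Then
$s$ and $s'$ extend two different successors of $t$. So $t=s\wedge s'$,
and $n$ is the length of the term of $s$ that follows $t$. There is at
most one such point, and $\pi_1$ is a gluing.

\medskip
{\bf C.\ \ A gluing of two copies of $T$}

\smallskip
Let $\Upsilon_2=T\times\{0,1\}$, the two copies of $T$ being
incomparable. Take new points
$P_2=\{p_{t,n,j}:t\in T,\ n\in\NN,\ j\in\{0,1\}\}$ and put
\[ \pi_2(t\sigma,i)=p_{t,\,|\sigma|,\,\sigma(1)+i}, \]
where $\sigma(1)$ is the first digit of $\sigma$ and the sum is taken
modulo $2$. Two different preimages $(t\sigma,i)$ and $(t\sigma',i')$ of
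one point must have $\sigma\ne\sigma'$. The argument of Example B now
shows that $\pi_2$ is a gluing.

\section{Asplund spaces without S.S.D. norms}

In this section $\Gamma$ and $\cS$ are those of Example A.

\thm{Definition}
Following [A], $J\cS$ is the completion of the space of finitely
supported functions $\phi$ on $\Gamma$ under the norm
\[ \|\phi\|=\sup\Big(\sum_{i=1}^m
 \Big(\sum_{\gamma\in S_i}\phi(\gamma)\Big)^2\Big)^{1/2}, \]
where $S_1,\dots,S_m$ run over pairwise disjoint members of $\cS$.

\thm{Theorem}
{\em The space $J\cS$ is weakly compactly generated (W.C.G.) and does
not contain $\ell^1$. Its dual $J\cS^*$ is an Asplund space, and no
equivalent norm on $J\cS^*$, dual or not, is S.S.D.}

\medskip
{\bf Remark.} We first check the positive assertions and describe how
the initial segments lie in the weak topology of $J\cS^*$. We then show
that an S.S.D. norm gives the second player a winning strategy in a
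certain game. The initial segments will defeat every such strategy.

\medskip
For $S\in\cS$ let $S^*(\phi)=\sum_{\gamma\in S}\phi(\gamma)$. Then
$\|S^*\|=1$ if $S\neq\emptyset$. For pairwise disjoint segments the
Cauchy--Schwarz inequality gives
\begin{equation}
 \Big\|\sum_{i=1}^m\lambda_iS_i^*\Big\|
 \le\Big(\sum_{i=1}^m\lambda_i^2\Big)^{1/2}.
\end{equation}
We use the following theorem of Brackebusch ([B]; see also [Av, Section
2]), which holds for the James space of any tree. For every nonempty
initial segment $b$, the formula
$E_b(x^*)=\lim_{\gamma\in b}x^*(e_\gamma)$ defines an element of
$J\cS^{**}$, and these elements span a norm dense subspace of
$J\cS^{**}$.

\thm{Lemma}
{\em $J\cS$ is W.C.G. and does not contain $\ell^1$, and $J\cS^*$ is
Asplund.}

\pf{Proof}
The vectors $e_\gamma$ indexed by an antichain are isometrically
equivalent to an orthonormal system. Hence
$\{0\}\cup\{e_\gamma/n:\gamma\in\Gamma_n,\ n\in\NN\}$ is weakly compact,
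and it generates $J\cS$.

Fix $x^*\in J\cS^*$ and $\varepsilon>0$, and let
$G=\{\gamma:|x^*(e_\gamma)|>\varepsilon\}$. An antichain in $G$ has at
most $\|x^*\|^2/\varepsilon^2$ elements. Choose one of largest size.
Every element of $G$ is comparable with one of its members, and the
elements of $G$ above a given member form a chain. Thus finitely many
branches cover $G$.

If $|E_b(x^*)|>\varepsilon$, a final part of $b$ lies in $G$, so $b$ is
an initial segment of one of these branches. The branches are countable
and well ordered. It follows that $E_b(x^*)\ne0$ for only countably many
$b$.

If $Z$ is a separable subspace of $J\cS^*$, only countably many of the
restrictions $E_b|_Z$ are therefore nonzero. They span a dense subspace
of $Z^*$, so $J\cS^*$ is Asplund. The absence of $\ell^1$ is a case of
[A, Theorem 2.2]. It also follows because $\ell^\infty$ is not a
quotient of an Asplund space.\QED

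\medskip
For $t\in T$ put $u_t=\{\gamma\in\Gamma:\gamma\le t\}^*\in J\cS^*$.

\thm{Lemma}
{\em If $t\in T$ and $W$ is a weak neighborhood of $u_t$, there is a
finite set $F\subset\NN\setminus R(t)$ such that $u_s\in W$ for all
$s\in[t,F]$.}

\pf{Proof}
It suffices to treat $W=\{x^*:|x^{**}(x^*-u_t)|<\varepsilon\}$ with
$\|x^{**}\|\le1$. Suppose that $\sigma_1,\dots,\sigma_m$ are distinct,
$s_i\ge t\sigma_i$ and $u_{s_i}\notin W$. The differences $u_{s_i}-u_t$
are the functionals of pairwise disjoint segments. For suitable signs,
(1) gives
\[ m\varepsilon\le\Big\|\sum_{i=1}^m\pm(u_{s_i}-u_t)\Big\|\le\sqrt m. \]
So there are only finitely many $\sigma$ for which some $s\ge t\sigma$
has $u_s\notin W$. Let $F$ be the set of their lengths.\QED

\medskip
The next lemma is a form of Godefroy's result on norming subspaces (see
[G-M-Z]), and we include the proof. It rests on Simons' theorem [S]: if
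$H\subset B_{Z^*}$ and every $x\in Z$ satisfies $g(x)=\|x\|$ for some
$g\in H$, then every bounded sequence $(y_k)$ in the Banach space $Z$
satisfies
\[ \sup_{g\in B_{Z^*}}\limsup_kg(y_k)=\sup_{g\in H}\limsup_kg(y_k). \]

\thm{Lemma}
{\em Let $Z$ be a Banach space with an S.S.D. norm, and let
$G\subset B_{Z^*}$ satisfy $\sup_{f\in G}f(x)=\|x\|$ for all $x\in Z$.
If $(y_k)$ is bounded and $f(y_k)\to0$ for all $f\in G$, then $(y_k)$ is
weakly null.}

\pf{Proof}
We may assume $\|y_k\|\le1$. Fix $\varepsilon>0$. For $\|x\|=1$ let
$D(x)=\{g\in B_{Z^*}:g(x)=1\}$. The one-sided derivative of the norm at
$x$ in the direction $h$ is $\max_{g\in D(x)}g(h)$. Choose $\tau>0$ such
that the difference quotient at $\tau$ exceeds this derivative by at
most $\varepsilon$ whenever $\|h\|\le1$. Choose $f\in G$ with
$f(x)>1-\varepsilon\tau$. For $\|h\|=1$ we get
\[ f(h)\le\frac{\|x+\tau h\|-1+\varepsilon\tau}{\tau}
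 \le\max_{g\in D(x)}g(h)+2\varepsilon. \]
By separation, $f$ lies in the $w^*$-compact convex set
$D(x)+2\varepsilon B_{Z^*}$.

Hence $H=\{g\in B_{Z^*}:\dist(g,G)\le2\varepsilon\}$ meets every $D(x)$.
We have $\limsup_kg(y_k)\le2\varepsilon$ for $g\in H$, and therefore for
all $g\in B_{Z^*}$ by Simons' theorem. Let $\varepsilon\to0$.\QED

\medskip
We now recall the game of Kenderov and Moors [K-M] on a Banach space
$X$. Two players alternately choose nonempty sets
\[ X\supset A_1\supset B_1\supset A_2\supset B_2\supset\cdots. \]
The first player chooses the $A_k$ without further restriction. The
second player must choose $B_k$ relatively weakly open in $A_k$, and
wins if $\bigcap_kA_k=\emptyset$ or $\diam A_k\to0$. The game does not
change when $X$ is given an equivalent norm.

\thm{Proposition}
{\em If $X$ has an S.S.D. norm, the second player has a winning
strategy.}

\pf{Proof}
As long as $A_k$ is unbounded, we answer $B_k=A_k\setminus kB_X$. If
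this continues forever, the intersection is empty. We may therefore
restart the numbering and assume that $A_1$ is bounded. We may also
assume that no $A_k$ is a singleton, since the play is won in that case.

Consider the pairs $(\lambda,c)$, where $\lambda$ is rational and $c$ is
a finitely supported sequence of rationals. List them as
$(\lambda_k,c_k)$, so that each occurs infinitely often and $c_k$ is
supported in $\{1,\dots,k\}$. On receiving $A_k$, pick $r_k\in A_k$ and
put $v_k=\sum_{i\le k}c_k(i)r_i$. Then shrink $A_k$ in three steps.

(a) Let $A'_k=\{x\in A_k:\|x-v_k\|>\frac13\diam A_k\}$. This set is
nonempty and relatively weakly open in $A_k$.

(b) Let $M_k=\sup\{\|\lambda_kx-v_k\|:x\in A'_k\}$. Choose
$f_k\in B_{X^*}$ such that
\[ A''_k=\{x\in A'_k:f_k(\lambda_kx-v_k)>M_k-1/k\} \]
is nonempty.

(c) Answer with a nonempty relatively weakly open set $B_k\subset A''_k$
on which each of $f_1,\dots,f_k$ has oscillation less than $1/k$.

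Suppose that $z\in\bigcap_kA_k$, and let $Z$ be the closed linear span
of $z,r_1,r_2,\dots$. Its norm is S.S.D. By (b),
\[ f_k(\lambda_kz-v_k)>\|\lambda_kz-v_k\|-1/k. \]
The vectors $\lambda_kz-v_k$ are dense in $Z$, and each of them occurs
for infinitely many $k$. So $G=\{f_k|_Z:k\in\NN\}$ satisfies the
hypothesis of Lemma 2.5.

Both $r_{k+1}$ and $z$ lie in $B_k$. By (c), $f_j(r_k-z)\to0$ as
$k\to\infty$, for every $j$. Lemma 2.5 shows that $r_k\to z$ weakly.
Hence $z$ is in the closed linear span of the $r_k$, that is,
$\inf_k\|z-v_k\|=0$. By (a), $\diam A_k<3\|z-v_k\|$ for all $k$. Since
the sets $A_k$ decrease, $\diam A_k\to0$.\QED

\pf{Proof of Theorem 2.2}
By Lemma 2.3 and Proposition 2.6, it is enough to show that the first
player can win every play in $J\cS^*$. The moves will be
\[ A_k=\{u_s:s\in[t_k,F_k]\}, \]
starting with $t_1=\emptyset$ and $F_1=\emptyset$.

Let the answer to $A_k$ be $B_k=A_k\cap W$, with $W$ weakly open. Choose
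$t_{k+1}\in[t_k,F_k]$ with $u_{t_{k+1}}\in W$. By Lemma 2.4 there is a
finite set $F_{k+1}\subset\NN\setminus R(t_{k+1})$ such that $u_s\in W$
for $s\in[t_{k+1},F_{k+1}]$. We enlarge it so that it properly contains
$F_k$. Then $A_{k+1}\subset B_k$.

By Remark 1.2(ii), $\bigcap_kA_k\ne\emptyset$. Moreover, $A_k$ contains
$u_{t_k}$ and $u_{t_k\sigma}$ whenever $|\sigma|\notin R(t_k)\cup F_k$.
These two points are at distance one, so $\diam A_k\ge1$ for all
$k$.\QED

\thm{Corollary}
{\em The Asplund space $C_0(T)$ has no equivalent S.S.D. norm.}

\pf{Proof}
Characteristic functions of disjoint sets satisfy (1) in the supremum
norm. So Lemma 2.4 and the preceding proof apply to
$u_t=\chi_{(0,t]}$.\QED

\medskip
Recall that $X$ is {\bf $\sigma$-fragmentable} if, for every
$\varepsilon>0$, it is a countable union of sets $X_n$ such that each
nonempty subset of $X_n$ has a nonempty relatively weakly open part of
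diameter less than $\varepsilon$. By [K-M], this holds exactly when the
second player has a winning strategy. Proposition 2.6 thus gives:

\thm{Corollary}
{\em Every Banach space with an S.S.D. norm is $\sigma$-fragmentable.}

\section{Extensions by $c_0(P)$}

This section deals with the spaces $X_{\pi_1}$ and $X_{\pi_2}$. In both
we average over many successors of a node. The parts lying above
different successors are disjoint and almost disappear in the average,
but the glued point keeps its full weight.

We use two theorems of Haydon [H2] on Hausdorff trees.
\begin{itemize}
\item[(H1)] If $\Upsilon$ is finitely branching, $C_0(\Upsilon)$ has an
equivalent Kadec norm.
\item[(H2)] If $C_0(\Upsilon)$ has an equivalent strictly convex norm,
it has an equivalent M.L.U.R. norm (see also [M-O-T-V2]).
\end{itemize}
We also use that every $c_0(P)$ has an equivalent L.U.R. norm, and that
L.U.R. norms are both Kadec and M.L.U.R. [D-G-Z].

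In either example, $Q_s$ denotes the set of all nodes and new points
whose first index is an extension of $s\in T$. For fixed $t$, the sets
$Q_{t\sigma}$ are pairwise disjoint.

\thm{Theorem}
{\em Let $X=X_{\pi_1}$ and $Y=c_0(P_1)$. Both $Y$ and $X/Y$ have
equivalent Kadec norms. For every equivalent norm on $X$, the unit
sphere contains a sequence that converges weakly, but not in norm, to a
point of the sphere. In particular, $X$ has no equivalent Kadec norm.}

\pf{Proof}
The assertion about $X/Y$ follows from Lemma 1.5 and (H1), and the one
about $Y$ was recalled above.

Put $u_s=\chi_{V_{(s,\emptyset)}}$ for $s\in T$. Let $\sigma|j$ be the
word formed by the first $j$ digits of $\sigma$. If $\sigma\in I_n$ and
$x=u_s$ with $s\ge t\sigma$, the definition of $\pi_1$ gives
\begin{equation}
 x=u_t+\sum_{j=1}^ne_{(t,\sigma|j)}+e_{p_{t,n}}+w,
\end{equation}
where $w$ is supported in $Q_{t\sigma}$ and $\|w\|_\infty\le1$. Taking
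convex combinations, every $x\in K_{t\sigma}$ has this form.

Fix an equivalent norm $\|\cdot\|$ on $X$, and take $t$, $(n_k)$ and
$(x_\sigma)$ from Lemma 1.3. Define
\[ v_k=2^{-n_k}\sum_{\sigma\in I_{n_k}}x_\sigma,\qquad
 z=u_t+\sum_{j=1}^\infty2^{-j}\sum_{\rho\in I_j}e_{(t,\rho)}. \]
For $\rho\in I$, the function $e_{(t,\rho)}$ is the difference of two
functions $\chi_{V_y}$. The series converges uniformly, so $z\in X$.
Also $z\ne0$.

For $j\le n_k$, a given $\rho\in I_j$ is extended by the fraction
$2^{-j}$ of the words in $I_{n_k}$. The remainders $w$ in (2) belonging
to different words have disjoint supports. Averaging (2), we obtain
\[ \|v_k-z-e_{p_{t,n_k}}\|_\infty\le2^{-n_k}. \]
The $e_{p_{t,n_k}}$ are distinct unit vectors of $c_0(P_1)$. Hence
$v_k\to z$ weakly but not in norm.

Since $v_k\in K_t$ and $K_t$ is convex, $z\in\overline{K_t}$. Lemma 1.3
gives $\|v_k\|\le\|z\|+2/k$. The norm is weakly lower semicontinuous, so
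$\|v_k\|\to\|z\|$. Therefore $v_k/\|v_k\|$ converges to $z/\|z\|$ weakly
but not in norm.\QED

\thm{Remark}
In the positive result of [B-K-T], the subspace is Kadec and the
quotient is L.U.R. Theorem 3.1 shows that these two hypotheses cannot be
interchanged. It also settles the three-space problem for the sequential
version of the Kadec property. By Lemma 1.5, the counterexample is a
space $C_0(L)$ with $L$ scattered.

\thm{Definition}
A norm is {\bf M.L.U.R.} if
\[ \|x+h_k\|^2+\|x-h_k\|^2-2\|x\|^2\to0 \]
implies that $h_k\to0$ in norm. It is {\bf weakly M.L.U.R.} if the same
condition implies that $h_k\to0$ weakly. Either property implies strict
convexity.

\thm{Theorem}
{\em The Asplund space $X_{\pi_2}$ has an equivalent weakly M.L.U.R.
norm and no equivalent M.L.U.R. norm.}

\pf{Proof}
{\bf (a) There is a weakly M.L.U.R. norm.}
Send $f\in C_0(\Upsilon_2)$ to the family of numbers $f(\emptyset,i)$
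and $2^{-|\sigma|}f(t\sigma,i)$. Each length $|\sigma|$ occurs at most
once along a chain. So the functions $\chi_{(0,y]}$, and hence all of
$C_0(\Upsilon_2)$, are sent into a space $c_0(\Delta)$. This operator is
one-to-one, because the roots and the successor nodes are dense in
$\Upsilon_2$. Thus $C_0(\Upsilon_2)$ has an equivalent strictly convex
norm, and by (H2) it has an equivalent M.L.U.R. norm $|\cdot|_1$.

For the same reason, the formula
\[ (Uf)(p_{t,n,j})=2^{-n}f(p_{t,n,j}) \]
defines a bounded operator $U:X_{\pi_2}\to c_0(P_2)$. Let $|\cdot|_2$ be
an equivalent L.U.R. norm on $c_0(P_2)$, and define an equivalent norm
$N$ on $X_{\pi_2}$ by
\[ N(f)^2=\|f\|_\infty^2+|qf|_1^2+|Uf|_2^2. \]

Suppose that $N(f+h_k)^2+N(f-h_k)^2-2N(f)^2\to0$. Then $(h_k)$ is
bounded. By convexity, the corresponding expressions for the three terms
are nonnegative, so each tends to zero. Hence $qh_k\to0$ and $Uh_k\to0$
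in norm. By Lemma 1.5 there are $g_k\in c_0(P_2)$ with
$\|h_k-g_k\|_\infty\to0$. The sequence $(g_k)$ is bounded, and it tends
to zero pointwise because $Uh_k\to0$. So $(g_k)$ is weakly null, and so
is $(h_k)$.

\medskip
{\bf (b) There is no M.L.U.R. norm.}
Put
\[ u_s=\chi_{V_{(s,0)}}-\chi_{V_{(s,1)}},\qquad
 h_{t,n}=e_{p_{t,n,0}}-e_{p_{t,n,1}}. \]
By the definition of $\pi_2$, every $x\in K_{t\sigma}$ with
$\sigma\in I_n$ has the form
\[ x=u_t+(-1)^{\sigma(1)}h_{t,n}+w, \]
where $w$ is supported in $Q_{t\sigma}$ and $\|w\|_\infty\le1$.

Fix an equivalent norm $\|\cdot\|$, and take $t$, $(n_k)$ and
$(x_\sigma)$ from Lemma 1.3. For $j=0,1$, let $v_{k,j}$ be the average
of the $x_\sigma$ with $\sigma\in I_{n_k}$ and $\sigma(1)=j$. Then
\[ \|v_{k,j}-u_t-(-1)^jh_{t,n_k}\|_\infty\le2^{1-n_k}. \]
Since $u_t\in K_t$, we also have $\|v_{k,j}\|\le\|u_t\|+2/k$. Therefore
$\limsup_k\|u_t\pm h_{t,n_k}\|\le\|u_t\|$ for both signs. It follows
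that the nonnegative numbers
\[ \|u_t+h_{t,n_k}\|^2+\|u_t-h_{t,n_k}\|^2-2\|u_t\|^2 \]
tend to zero. But $\|h_{t,n_k}\|_\infty=1$ for all $k$, so the norm is
not M.L.U.R.\QED

\[ \textbf{REFERENCES} \]
\small
\begin{description}
\itemsep=0pt
\item[{[A]}] {\sc S.A. Argyros,} {\em Weakly Lindel\"of determined Banach
spaces not containing $\ell^1(\NN)$,} arXiv:math/9210210.
\item[{[Av]}] {\sc A. Avil\'es,} {\em Renormings of the dual of James
tree spaces,} arXiv:0903.0158.
\item[{[B]}] {\sc R.E. Brackebusch,} {\em James space on general trees,}
J. Funct. Anal. 79 (1988) 446--475.
\item[{[B-K-T]}] {\sc M.R. Burke, W. Kubi\'s} and
{\sc S. Todor\v{c}evi\'c,} {\em Kadec norms on spaces of continuous
functions,} Serdica Math. J. 32 (2006) 227--258; arXiv:math/0312013.
\item[{[D-G-Z]}] {\sc R. Deville, G. Godefroy} and {\sc V. Zizler,}
{\em Smoothness and renormings in Banach spaces,} Longman (1993).
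\item[{[G-M-Z]}] {\sc G. Godefroy, V. Montesinos} and {\sc V. Zizler,}
{\em Strong subdifferentiability of norms and geometry of Banach
spaces,} Comment. Math. Univ. Carolin. 36 (1995) 493--502.
\item[{[G-T-W-Z]}] {\sc G. Godefroy, S. Troyanski, J. Whitfield} and
{\sc V. Zizler,} {\em Three-space problem for locally uniformly rotund
renormings of Banach spaces,} Proc. A.M.S. 94 (1985) 647--652.
\item[{[Gu-M-Z]}] {\sc A.J. Guirao, V. Montesinos} and {\sc V. Zizler,}
{\em Open problems in the geometry and analysis of Banach spaces,}
Springer (2016); and {\em Some open problems in Banach space theory II,}
lecture, 45th Winter School in Abstract Analysis (2017).
\item[{[H1]}] {\sc R. Haydon,} {\em Baire trees, bad norms and the
Namioka property,} Mathematika 42 (1995) 30--42.
\item[{[H2]}] {\sc R. Haydon,} {\em Trees in renorming theory,} Proc.
London Math. Soc. 78 (1999) 541--584; arXiv:math/9509217.
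\item[{[H-M-S]}] {\sc Z. Hu, W.B. Moors} and {\sc M.A. Smith,} {\em On a
Banach space without a weak mid-point locally uniformly rotund norm,}
Bull. Austral. Math. Soc. 56 (1997) 193--196.
\item[{[J-M]}] {\sc M. Jim\'enez Sevilla} and {\sc J.P. Moreno,}
{\em Renorming Banach spaces with the Mazur intersection property,}
J. Funct. Anal. 144 (1997) 486--504.
\item[{[K-M]}] {\sc P.S. Kenderov} and {\sc W.B. Moors,}
{\em Fragmentability and sigma-fragmentability of Banach spaces,}
J. London Math. Soc. 60 (1999) 203--223.
\item[{[M-O-T-V1]}] {\sc A. Molt\'o, J. Orihuela, S. Troyanski} and
{\sc M. Valdivia,} {\em On weakly locally uniformly rotund Banach
spaces,} J. Funct. Anal. 163 (1999) 252--271.
\item[{[M-O-T-V2]}] {\sc A. Molt\'o, J. Orihuela, S. Troyanski} and
{\sc M. Valdivia,} {\em Midpoint locally uniformly rotundity and a
decomposition method for renorming,} Quart. J. Math. 52 (2001) 181--193.
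\item[{[N-P]}] {\sc I. Namioka} and {\sc R.R. Phelps,} {\em Banach
spaces which are Asplund spaces,} Duke Math. J. 42 (1975) 735--750.
\item[{[R]}] {\sc N.K. Ribarska,} {\em Three space property for
$\sigma$-fragmentability,} Mathematika 45 (1998) 113--118.
\item[{[S]}] {\sc S. Simons,} {\em A convergence theorem with boundary,}
Pacific J. Math. 40 (1972) 703--708.
\end{description}

\end{document}
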